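# Liminf laws of the iterated logarithm in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Chung-type laws of the iterated logarithm (LIL) in arbitrary separable Banach spaces. For every random walk we identify the almost sure value of $\liminf \max_{k\le n}\|S_k\|/\sqrt{n/\log\log n}$. For centered steps it depends on the covariance alone, with no assumption on the space or on strong moments. For every symmetric Lévy process we find, up to a universal factor, the exponential rate at which the probability of staying in a ball decays. Under a lower scaling condition, we show that this probability is stable under bounded measurable changes of the coefficients, with dimension-free constants. A liminf LIL at zero and at infinity follows for space-inhomogeneous Markov processes, with no survival estimate among the hypotheses.

## 1. Introduction and general results

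Let $S_n$ be a real random walk whose steps have mean zero and variance $\sigma^2$. Chung's liminf LIL states that
$$\liminf_{n\to\infty}\frac{\max_{k\le n}|S_k|}{\sqrt{n/\log\log n}}=\frac{\pi\sigma}{\sqrt8}\quad\text{a.s.}\tag{1.1}$$

Chung [Ch] proved (1.1) under a third moment. Jain and Pruitt [JP] showed that the second moment suffices, and Csáki [Cs] that it is necessary. The extension to finite-dimensional vectors is due to de Acosta [dA]. For Lévy processes, liminf laws were obtained by Taylor [Ta], Dupuis [Du], Wee [We], and Aurzada, Döring and Savov [ADS]. Knopova and Schilling [KS] treated Lévy-type processes on the line, and Kim, Kumagai and Wang [KKW] treated symmetric jump processes. Cho, Kim and Lee [CKL] gave a general theorem for Markov processes on locally compact spaces. Their hypotheses (A4) and (B4) include the survival estimate
$$\mathbb P^x\big(\tau_{B(x,r)}\ge n\,\mathbb E^x[\tau_{B(x,r)}]\big)\ge c\,e^{-Cn},\qquad n\ge1,\tag{1.2}$$
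where $\tau_D$ is the exit time from $D$.

The aim of this paper is to obtain liminf laws without local compactness and without (1.2), which in infinite dimensions can fail even for Brownian motion. The limsup LIL in Banach spaces was characterized by Ledoux and Talagrand (see [LT]), and Mogul'skii [Mo] studied lower limits of $\|S_n\|$ in function spaces. We know of no earlier characterization of (1.1) in infinite dimensions, even in Hilbert space.

Throughout, $B$ is a real separable Banach space with closed unit ball $B_1$. Fix linearly independent $f_1,f_2,\dots\in B^*$ whose span norms $B$. Put $T_m=(f_1,\dots,f_m)$ and $K_m=\overline{T_mB_1}$, and let $\|\cdot\|_m$ be the norm on $\mathbb R^m$ with unit ball $K_m$. Thus $\|T_mx\|_m\uparrow\|x\|$. The compact set
$$\mathbb K=\{y\in\mathbb R^{\mathbb N}:(y_1,\dots,y_m)\in K_m\text{ for all }m\}$$
projects onto each $K_m$. If $\dim B=d<\infty$, read $T_m=T_d$ for $m\ge d$, and $\mathbb K=K_d$.

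For a compactly supported probability measure $\rho$ on $\mathbb R^m$, the *Fisher information in direction* $z$ is
$$Q_\rho(z)=\sup_{\psi\in C^1}\Big\{2\int\partial_z\psi\,d\rho-\int\psi^2\,d\rho\Big\}\in[0,\infty].$$
For a probability measure $\rho$ on $\mathbb K$ with marginals $\rho_m$ on $K_m$, and $z\in B$, we set $Q_\rho(z)=\sup_mQ_{\rho_m}(T_mz)$.

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. in $B$. Write $S_n=\xi_1+\dots+\xi_n$, $M_n=\max_{k\le n}\|S_k\|$ and $a(n)=\sqrt{n/\log\log n}$. Consider the condition
$$\mathbb Ef(\xi)^2<\infty\quad\text{and}\quad\mathbb Ef(\xi)=0\qquad\text{for all }f\in B^*.\tag{1.3}$$
If (1.3) fails, put $\Lambda=\infty$. Otherwise put $\Lambda=\sup_m\lambda_m$, where $\lambda_m$ is the principal Dirichlet eigenvalue
$$\lambda_m=\inf\Big\{\frac12\sum_{i,j\le m}\mathbb E[f_i(\xi)f_j(\xi)]\int\partial_i\varphi\,\partial_j\varphi\,dx:\ \varphi\in C_c^\infty(\operatorname{int}K_m),\ \|\varphi\|_2=1\Big\}.$$

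Our first result has no hypotheses.

**Theorem 1.1.** *For every $B$ and every $\xi$,*
$$\liminf_{n\to\infty}\frac{M_n}{\sqrt{n/\log\log n}}=\sqrt\Lambda\in[0,\infty]\quad\text{a.s.}$$
*Under (1.3) we also have $\Lambda=\frac18\min_\rho\mathbb E\,Q_\rho(\xi)$, where $\rho$ ranges over probability measures on $\mathbb K$.*

Thus the covariance decides both the validity of Chung's law and its constant. In a general Banach space it decides neither the central limit theorem nor the limsup LIL.

Next, let $Z$ be a symmetric Lévy process in $B$. Let $\nu$ be its Lévy measure, and let $G$, with covariance $A$, be its Gaussian part at time one. Define
$$\Phi(t,r)=-\log\mathbb P\Big(\sup_{s\le t}\|Z_s\|\le r\Big),\qquad h(r)=\inf_\rho\Big\{\frac{\mathbb EQ_\rho(G)}{8r^2}+\int\Big(\frac{Q_\rho(z)}{8r^2}\wedge1\Big)\nu(dz)\Big\}.$$
In $\mathbb R^d$, $h$ is comparable to Pruitt's function [Pr], with constants depending on $d$. Our second result shows that $h$ is its dimension-free form.

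**Theorem 1.2.** *For every symmetric Lévy process in $B$ and all $t,r>0$,*
$$\Phi(t,r)\le4t\,h(r)\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\Phi(t,r)}{t}\ge10^{-4}h(r).$$

In particular, (1.2) fails for $Z$ when $h(r)=\infty$.

We turn to space-inhomogeneous processes. Let $X=(X_t,\mathbb P^x)$ be a càdlàg Markov process on $B$. We suppose that it solves the martingale problem, on the functions $F=\psi\circ T_m$ with $\psi\in C_b^2(\mathbb R^m)$, for
$$\mathcal LF(x)=\tfrac12\operatorname{tr}\big(A(x)D^2F(x)\big)+\tfrac12\int\big(F(x+z)+F(x-z)-2F(x)\big)\,\nu(x,dz).$$
The measures $\nu(x,\cdot)$ are symmetric, and the coefficients are merely measurable. We make two assumptions.

**(S)** There is $\beta\in(0,2)$ such that $\nu(sE)\le s^{-\beta}\nu(E)$ for all $s\ge1$ and all Borel $E\subset B\setminus\{0\}$.

**(C)** There is $\kappa\in\mathbb N$ such that $A\le A(x)\le\kappa A$ and $\nu\le\nu(x,\cdot)\le\kappa\nu$ for all $x$.

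Condition (S) allows $\nu=0$. It also holds for stable, tempered stable and truncated stable measures with arbitrary spectral measure. Write $M_t^X=\sup_{s\le t}\|X_s-X_0\|$.

**Theorem 1.3.** *Assume (S) and (C). There is an integer $q$, depending only on $\kappa$ and $\beta$, such that for all $x\in B$ and $t,r>0$,*
$$q^{-1}\Phi(t,r)\le-\log\mathbb P^x(M^X_t\le r)\le\kappa\,\Phi(\kappa t,r).$$

**Theorem 1.4.** *Assume (S), (C) and $Z\not\equiv0$. Put*
$$g(t)=\inf\{r>0:\Phi(t,r)\le\log|\log t|\}.$$
*Then for every $x\in B$, both as $t\to0$ and as $t\to\infty$,*
$$\tfrac12(6q)^{-2/\beta}\le\liminf\frac{M^X_t}{g(t)}\le2(2\kappa)^{2/\beta}\qquad\mathbb P^x\text{-a.s.}$$

**Remark 1.5.** (i) Theorem 1.4 uses the linear structure of $B$, so it does not contain the results of [CKL] on metric measure spaces. On the other hand, it needs no continuity of the coefficients, and it produces norming functions that cannot occur under (1.2). See Example 3.3.

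(ii) Smirnov and Vershynin [SV] used the Fisher information of a density on a convex body, and its relation to the Dirichlet eigenvalue, to confine a finite-dimensional walk by discarding steps. Directional total variation has a similar role in [GFL]. The bound for the Fisher information of a threefold convolution in Lemma 5.3 is a variant of an inequality of Bobkov, Chistyakov and Götze [BCG]. The use of mixtures of symmetric log-concave laws goes back to Kanter [Ka]. Smoothing by convolution in Lindeberg's method is classical, and our Borel–Cantelli arguments follow the usual pattern of [Du, KS, CKL].

Sections 2 and 3 contain consequences and examples. The four theorems are proved in Section 4, and auxiliary lemmas are collected in the Appendix.

**Notations.** We write $\mathsf L(t)=\log|\log t|$, $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\pi(F)=\int F\,d\pi$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. The value of $C$ may change from line to line.

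## 2. LIL for random walks in Hilbert and sequence spaces

Chung's law forces the steps to lie in a Hilbert space.

**Corollary 2.1.** *Suppose that $\liminf M_n/a(n)<\infty$ with positive probability. Then $\xi$ is a centered, square integrable vector in a separable Hilbert space $H$ continuously embedded in $B$, and $\mathbb E\|\xi\|^2\le8\Lambda$. In particular, $\xi$ satisfies the central limit theorem and the compact LIL in $B$.*

*Proof.* Let $\rho$ be a minimizer in Theorem 1.1, and let $H=\{Q_\rho<\infty\}$ with norm $Q_\rho^{1/2}$. By Lemma 5.1(ii), this norm dominates $\|\cdot\|$ and $H$ embeds isometrically in $L^2(\rho)$. The space $H$ is complete because $Q_\rho$ is lower semicontinuous on $B$. Both limit theorems hold in $H$ under a second moment [LT], and they pass to $B$. ∎

**Example 2.2.** Let $B=\ell^p$ with $1\le p<\infty$, or $B=c_0$ with $p=\infty$, and let $f_i$ be the coordinate functionals. Suppose that the coordinates of $\xi$ are centered and uncorrelated, with variances $\sigma_i^2$. Then
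$$\frac18\|\sigma\|_s\le\liminf_{n\to\infty}\frac{M_n}{a(n)}\le\frac{\pi}{\sqrt8}\|\sigma\|_s\quad\text{a.s.},\qquad\frac1s=\frac12+\frac1p .$$
Since $\|\sigma\|_s^2=\inf\{\sum\sigma_i^2/a_i^2:\|a\|_p\le1\}$, this follows from two observations.

(a) If $a_i>0$ and $\|a\|_p\le1$, the product $\rho$ of the densities $a_i^{-1}\cos^2(\pi y/2a_i)$ on $[-a_i,a_i]$ satisfies $Q_\rho(z)\le\pi^2\sum z_i^2/a_i^2$.

(b) For any $\rho$, the numbers $a_i=\int|y_i|\,d\rho$ satisfy $\|a\|_p\le1$ and $Q_{\rho_m}(e_i)\ge1/(8a_i^2)$ for $m\ge i$. To see this, apply Lemma 5.1(ii) to smooth approximations of the function $\psi$ that clips $y_i$ to $[-2a_i,2a_i]$. It has $\int\partial_i\psi\,d\rho\ge1/2$ and $\int\psi^2d\rho\le2a_i^2$.

In $c_0$ the sets $K_m$ are cubes, so the upper bound is the exact value. Taking $p=2$ and using Corollary 2.1, we see that *a Hilbert space valued walk has $\liminf M_n/a(n)<\infty$ if and only if it satisfies (1.3) and the square root of its covariance operator is of trace class.*

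No rate other than the classical one is determined by the covariance.

**Proposition 2.3.** *Let $G$ be a centered Gaussian vector with $\Lambda=\infty$. There are $\omega_n\to\infty$ and a symmetric $\xi$ with the covariance of $G$ such that, almost surely, $M_n/(\omega_na(n))$ tends to $\infty$ for steps distributed as $G$, and has lower limit $0$ for steps distributed as $\xi$.*

*Proof.* For Gaussian steps, $M_n/a(n)\to\infty$ a.s. by Theorem 1.1. So any sufficiently slow $\omega_n\to\infty$ has the first property.

Expand $G=\sum g_ix_i$ with independent standard normal $g_i$. Let $\xi=\pm x_i/\sqrt{p_i}$ with probability $p_i/2$ each, and $\xi=0$ otherwise. Suppose that $p_1,\dots,p_i$ have been chosen. The walk that retains only the steps of index at most $i$ is finite-dimensional, so it has $\Lambda<\infty$. Hence there is $n_i$ such that, with probability at least $1-2^{-i}$, this walk satisfies $M_n\le\omega_na(n)/i$ for some $n\in[i,n_i]$. Choose the later $p_j$ so that $n_i\sum_{j>i}p_j\le2^{-i}$, and apply the Borel–Cantelli lemma. ∎

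## 3. Liminf LILs for stable-like processes and diffusions

In this section $Z\not\equiv0$ is symmetric $\alpha$-stable with $0<\alpha\le2$, and $X$ satisfies (C). Condition (S) is then automatic. If $\alpha<2$ and $\Gamma$ is the spectral measure of $Z$, radial integration gives
$$h(1)=c_\alpha\inf_\rho\int Q_\rho^{\alpha/2}\,d\Gamma .$$
The next result shows that the classical liminf law holds exactly when $h(1)<\infty$.

**Corollary 3.1.** *There are $c,C>0$, depending only on $\alpha$ and $\kappa$, such that for every $x$, both at zero and at infinity,*
$$c\,h(1)^{1/\alpha}\le\liminf\frac{M^X_t}{(t/\log|\log t|)^{1/\alpha}}\le C\,h(1)^{1/\alpha}\qquad\mathbb P^x\text{-a.s.}$$

*Proof.* We have $\Phi(t,r)=\Phi(tr^{-\alpha},1)$. Theorem 1.2 therefore gives $g(t)^\alpha\le4h(1)t/\mathsf L(t)$. For each $b<10^{-4}h(1)$, it also gives $g(t)^\alpha\ge bt/\mathsf L(t)$ once $\mathsf L(t)$ is large. Apply Theorem 1.4. ∎

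**Example 3.2.** Suppose that $Z=(\sigma_iZ^i)_{i\ge1}$ takes values in $\ell^p$, where the $Z^i$ are independent standard symmetric $\alpha$-stable processes. By (a) and (b) of Example 2.2, $h(1)^{1/\alpha}\asymp\|\sigma\|_s$ with $1/s=1/\alpha+1/p$. So $X$ obeys the classical law if and only if $\sigma\in\ell^s$.

**Example 3.3.** Let $Z=(i^{-a}W^i)_{i\ge1}$ in $c_0$, with independent Brownian motions $W^i$ and $0<a<1/2$. The function $-\log\mathbb P(\sup_{[0,s]}|W^1|\le1)$ is comparable to $s$ for $s\ge1$, and is at most $Ce^{-1/(2s)}$ for $s\le1$. Summing over coordinates gives $\Phi(t,r)\asymp(t/r^2)^{1/(2a)}$ for $t\ge r^2$. Hence every diffusion satisfying (C) has
$$0<\liminf\frac{M^X_t}{\sqrt t\,(\log|\log t|)^{-a}}<\infty\qquad\mathbb P^x\text{-a.s.}$$

## 4. Proof of main theorems

### 4.1. Random walks

Assume (1.3). The quantity minimized in the definition of $\lambda_m$ equals $\frac12\mathbb E\|\partial_{T_m\xi}\varphi\|_2^2$. Lemma 5.1(iii) and scaling give $\lambda_m\le\frac18\mathbb EQ_\rho(\xi)$ for every $\rho$.

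Conversely, take $\varphi_m$ within $1/m$ of the infimum $\lambda_m$, and apply Lemma 5.1(i) and (iv) to the measures $\varphi_m^2\,dx$. By Fatou's lemma, the resulting $\rho$ satisfies $\mathbb EQ_\rho(\xi)\le8\Lambda$. This proves the variational formula in Theorem 1.1.

When $\Lambda<\infty$, fix a minimizer $\rho$ and put
$$|z|=Q_\rho(z)^{1/2},\qquad\eta(n)=n^{-1/2}+\mathbb E\big[(n^{-1/2}|\xi|^3)\wedge(n^{1/2}|\xi|)\big].$$
Since $\sum_j(2^{-j/2}x^3)\wedge(2^{j/2}x)\le Cx^2$ and $\mathbb E|\xi|^2=8\Lambda$,
$$\sum_j\eta(2^j)<\infty.\tag{4.1}$$

The key step is to use $\rho$ as the smoothing measure in Lindeberg's method. It is bounded in the norm of $B$, yet differentiable in the directions of the steps.

**Proposition 4.1.** *Suppose that $0<\Lambda<\infty$, $c>0$ and $0<\delta<1$. There is $C$ such that for all large $n$, with $\mathsf L=\mathsf L(n)$,*
$$\mathbb P\big(M_n\le(1+52\delta)\,c\,a(n)\big)\ge e^{-\Lambda\mathsf L/c^2}-C\mathsf L^6\eta(n)-Ce^{-3\mathsf L}.$$

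*Proof.* Put $r=c\,a(n)$, $s=\delta r$ and $\eta=\eta(n)$. It suffices to prove the bound for $\max_{j\le n}\|T_mS_j\|_m$, uniformly in $m$.

By Lemma 5.1(ii) and (iii), there is a smooth density $f$ on $2K_m$ whose Fisher form $I(z)=\int(\partial_zf)^2/f$ is finite and satisfies
$$\|z\|_m^2\le4I(z),\qquad I(T_mz)\le|z|^2.$$
Let $\zeta_i$ be $T_m\xi_i\mathbf 1_{\{|\xi_i|\le\sqrt n\}}$ minus its mean, and put $S'_j=\sum_{i\le j}\zeta_i$. Let $W$ be a Brownian motion with the covariance of $\zeta_1$. This covariance is at most that of $T_m\xi$. So Lemma 5.2 and Anderson's inequality give
$$\mathbb P\Big(\sup_{t\le n}\|W_t\|_m\le r\Big)\ge e^{-\Lambda n/r^2}=e^{-\Lambda\mathsf L/c^2}.\tag{4.2}$$
Moreover, $\mathbb EI(W_1)\le8\Lambda$ and $\mathbb EI(\zeta_1)^{3/2}+\mathbb EI(W_1)^{3/2}\le C\sqrt n\,\eta$.

*Step 1: comparison.* We claim that for $u>0$ and $j_1,\dots,j_N\le J$,
$$\mathbb P\big(\max_k\|S'_{j_k}\|_m\le u+12s\big)\ge\mathbb P\big(\max_k\|W_{j_k}\|_m\le u\big)-CJN^{3/2}s^{-3}\sqrt n\,\eta.\tag{4.3}$$
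Let $F$ be the product of $N$ copies of $s^{-m}f(\cdot/s)$, and let $(Y_1,\dots,Y_N)$ have density $F*F*F$. Then $\|Y_k\|_m\le6s$. The function
$$\psi(x)=\mathbb P\big(\max_k\|x_k+Y_k\|_m\le u+6s\big)$$
equals $1$ when $\max_k\|x_k\|_m\le u$, and vanishes when $\max_k\|x_k\|_m>u+12s$.

If every component of $v\in(\mathbb R^m)^N$ is $0$ or $z$, then
$$\|\partial_vF\|_1^2\le\int\frac{(\partial_vF)^2}{F}\le\frac{NI(z)}{s^2}.$$
Putting one derivative on each convolution factor gives $|\partial_v^3\psi|\le(NI(z)/s^2)^{3/2}$.

Now replace the $\zeta_i$ by the increments of $W$, one at a time, in $\mathbb E\psi(S'_{j_1},\dots,S'_{j_N})$. At each replacement the Taylor terms of order at most two have equal expectations. The $J$ remainders add up to the error in (4.3).

*Step 2: a time grid.* Take $N=\lceil\mathsf L^3\rceil$, $l=\lceil n/N\rceil$ and $j_k=kl\wedge n$. By (4.2) and (4.3),
$$\mathbb P\big(\max_{k\le N}\|S'_{j_k}\|_m\le r+12s\big)\ge e^{-\Lambda\mathsf L/c^2}-C\mathsf L^6\eta.$$

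*Step 3: between grid points.* A nonnegative quadratic form $I$ of a centered Gaussian vector satisfies $\mathbb Ee^{I/(4\mathbb EI)}\le\sqrt2$. Since $s^2/l\asymp\mathsf L^2$, there is $c_1>0$ with $\mathbb P(\|W_j\|_m>s)\le\sqrt2e^{-c_1\mathsf L^2}$ for $j\le l$. By (4.3) with a single time,
$$\mathbb P(\|S'_j\|_m>13s)\le\sqrt2e^{-c_1\mathsf L^2}+C\mathsf L^{3/2}\eta/N,\qquad j\le l.$$
Etemadi's inequality states that $\mathbb P(\max_{j\le l}\|S'_j\|_m>3u)\le3\max_{j\le l}\mathbb P(\|S'_j\|_m>u)$. Hence the probability that $S'$ moves by more than $39s$ from the start of some block during that block is at most $Ce^{-3\mathsf L}+C\mathsf L^{3/2}\eta$.

*Step 4: removing the truncation.* We have $n\mathbb P(|\xi|>\sqrt n)\le\eta$. The accumulated centering has norm at most $n\mathbb E[|\xi|;|\xi|>\sqrt n]\le\sqrt n\,\eta$. We may assume $\sqrt n\,\eta\le s$, since otherwise the asserted bound is negative for large $n$. The radii add up to $r+52s$. ∎

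**Proof of Theorem 1.1.** *Upper bound.* If $\Lambda=0$, then $\xi=0$. So let $0<\Lambda<c^2<\infty$. Put $c'=(1+52\delta)c$ and $p_j=\mathbb P(M_{2^j}\le c'a(2^j))$. Proposition 4.1 and (4.1) give
$$\sum_jp_j/(\log j)^6=\infty .$$
Divide the large integers into consecutive intervals, the one starting at $j$ having length $\lceil(\log j)^2\rceil$. The maxima of $p_j$ over these intervals have infinite sum. Keeping either the even or the odd intervals, we find $j_1<j_2<\cdots$ with
$$\sum_kp_{j_k}=\infty,\qquad j_k-j_{k-1}\ge\tfrac12(\log j_k)^2.$$

Let $n_k=2^{j_k}$. The events
$$\Big\{\max_{n_{k-1}\le j\le n_k}\|S_j-S_{n_{k-1}}\|\le c'a(n_k)\Big\}$$
are independent and have probability at least $p_{j_k}$. So infinitely many of them occur. Doob's inequality for the submartingales $I(T_mS_j)$ gives
$$\mathbb P\big(M_{n_{k-1}}>\delta a(n_k)\big)\le\frac{32\Lambda n_{k-1}}{\delta^2a(n_k)^2},$$
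which is summable. Hence $\liminf M_n/a(n)\le c'+\delta$ a.s. Let $\delta\downarrow0$ and $c\downarrow\sqrt\Lambda$.

*Lower bound.* Let $(T,K)$ be $(T_m,K_m)$, or $(f,[-1,1])$ with $\|f\|=1$. Suppose that for some $\lambda,L>0$ and all large $r$,
$$\mathbb P\big(\{TS_j:0\le j\le\lceil Lr^2\rceil\}\text{ lies in a translate of }rK\big)\le e^{-\lambda L}.\tag{4.4}$$
Independence of blocks gives $\mathbb P(M_n\le r)\le\exp(-\lambda L\lfloor n/\lceil Lr^2\rceil\rfloor)$. If $\theta>1$, $\theta c^2<\lambda$ and $n_k=\lfloor\theta^k\rfloor$, it follows that $\sum_k\mathbb P(M_{n_k}\le c\,a(n_{k+1}))<\infty$. Thus (4.4) implies $\liminf M_n/a(n)\ge\sqrt\lambda$ a.s.

Assume (1.3), and let $\lambda<\lambda_m$. By Lemma 5.2, Brownian motion with the covariance of $T_m\xi$ has $\Pi(L,K_m)<e^{-\lambda L}$ for large $L$. The paths contained in a translate of $K_m$ form a closed set, so Donsker's theorem gives (4.4).

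Suppose instead that some $f(\xi)$ has infinite second moment, and let $\chi$ be its characteristic function. By Fatou's lemma, $(1-|\chi(u)|^2)/u^2\to\infty$ as $u\to0$. Esseen's inequality then gives
$$\sup_y\mathbb P\big(|f(S_n)-y|\le\sqrt n\big)\le C\int_{-1}^1|\chi(u/\sqrt n)|^n\,du\to0.$$
So (4.4) holds with $L=1$ and every $\lambda$. Finally, if some $f(\xi)$ has nonzero mean, then $M_n/a(n)\to\infty$ by the law of large numbers. ∎

### 4.2. Lévy processes

The Dirichlet form of a jump process controls finite differences, whereas $h$ involves derivatives. Convexity closes this gap at a dimension-free cost.

**Lemma 4.2.** *Let $K\subset\mathbb R^m$ be a convex body, and let $\varphi\in C_c^\infty(\operatorname{int}K)$ with $\|\varphi\|_2=1$. There is a probability measure $\rho$ on $9K$ such that for all $z$,*
$$Q_\rho(z)\wedge8\le400\|\varphi(\cdot+z)-\varphi\|_2^2,\qquad Q_\rho(z)\le400\|\partial_z\varphi\|_2^2.$$

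*Proof.* Let $Y_0$ and $Y_{j,i}$ be independent with density $\varphi^2$, and put
$$R=Y_0+\sum_{j\ge1}2^{-j}\sum_{i=1}^jY_{j,i}\in3K.$$
Let $\rho$ be the law of the sum of three independent copies of $R$.

Fix $z\ne0$ and set $\varepsilon=\frac12\int|\varphi^2(x+z)-\varphi^2(x)|\,dx$. By the Cauchy–Schwarz inequality, $\varepsilon\le\|\varphi(\cdot+z)-\varphi\|_2$. We show that $Q_\rho(z)\le400\varepsilon^2$ when $\varepsilon\le1/4$. This gives the first assertion. The second follows on replacing $z$ by $tz$ and letting $t\to0$.

To each of the variables $Y$ attach a height $H$, uniform on $(0,\varphi^2(Y))$. Let
$$Y^*,\ Y^*+z,\ \dots,\ Y^*+(L-1)z$$
be the maximal progression through $Y$ on which $\varphi^2>H$, and write $Y=Y^*+Jz$. The pair $(Y,H)$ is uniform under the graph of $\varphi^2$. So, given $(Y^*,H)$, the index $J$ is uniform on $\{0,\dots,L-1\}$. Consequently
$$\mathbb E[1/L]=\mathbb P(J=0)=\int\big(\varphi^2(x)-\varphi^2(x-z)\big)_+dx=\varepsilon.$$

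Call $Y$ *bad* if $L$ is odd and $J=L-1$. This event has probability at most $\varepsilon$, and it is determined by $(Y^*,H,\lfloor J/2\rfloor)$. Given these three variables, the parity of $J$ is a fair bit unless $Y$ is bad.

Call the level $j\ge1$ bad if all of $Y_{j,1},\dots,Y_{j,j}$ are bad. This has probability at most $\varepsilon^j$. Let $j_*$ be the last bad level, with $j_*=0$ if there is none.

Condition on everything except the following: the parity of the first variable that is not bad in each level $j>j_*$, and, if $j_*=0$, the index $J$ of $Y_0$. The free parities are the binary digits of a uniform variable on $[0,2^{-j_*}]$. So $R$ is conditionally uniform on a segment $\{x+tz:0\le t\le l\}$. Here $l=2^{-j_*}$ if $j_*\ge1$, and $l$ is the length $L$ attached to $Y_0$ if $j_*=0$. Therefore
$$\mathbb E[1/l]\le\varepsilon+\sum_{j\ge1}(2\varepsilon)^j\le5\varepsilon.$$

Condition in this way on each of the three copies of $R$. Lemma 5.3 and the convexity of $\rho\mapsto Q_\rho(z)$ give $Q_\rho(z)\le16(5\varepsilon)^2$. ∎

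**Proof of Theorem 1.2.** Note that $h(r)\le s^2h(sr)$ for $s\ge1$. We apply Lemma 5.2 to $T_mZ$, whose Dirichlet form is
$$\mathcal E(\varphi)=\tfrac12\mathbb E\|\partial_{T_mG}\varphi\|_2^2+\tfrac12\int\|\varphi(\cdot+T_mz)-\varphi\|_2^2\,\nu(dz).$$

Given $\rho$ and $\varepsilon>0$, take the density from Lemma 5.1(iii) for $\rho_m$, dilate it by $r$, and let $\varphi$ be its square root. Then
$$\tfrac12\|\partial_{T_mz}\varphi\|_2^2\le\frac{Q_\rho(z)}{8r^2},\qquad\tfrac12\|\varphi(\cdot+T_mz)-\varphi\|_2^2\le\frac{Q_\rho(z)}{8r^2}\wedge1.$$
So $\lambda((1+\varepsilon)rK_m)\le h(r)$. A path from $0$ that lies in a translate of a symmetric convex set $K$ lies in $2K$. Using Lemma 5.2 and letting $\varepsilon\to0$ and $m\to\infty$, we get
$$\Phi(t,2r)\le t\,h(r)\le4t\,h(2r).$$

For the converse, suppose that $b=\liminf_{t\to\infty}\Phi(t,r)/t$ is finite. Lemma 5.2 gives $\lambda(\frac{10}9rK_m)\le b$ for all $m$. Choose test functions $\varphi_m$ for these bodies with $\mathcal E(\varphi_m)\le b+1/m$. Lemma 4.2 gives measures on $10rK_m$ whose Fisher informations $Q_m$ satisfy
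$$\tfrac18\mathbb EQ_m(T_mG)+\int\big(\tfrac18Q_m(T_mz)\wedge1\big)\,\nu(dz)\le100\,\mathcal E(\varphi_m).$$
Rescale these measures to $K_m$, and apply Lemma 5.1(iv) and Fatou's lemma. This gives $h(10r)\le100b$, hence $h(r)\le10^4b$. ∎

### 4.3. Markov processes

It suffices to prove Theorem 1.3 for $T_m(X-X_0)$ and $T_mZ$, with $q$ independent of $m$. Conditions (S) and (C) pass to the projected characteristics. Until the end of the proof of Theorem 1.3 we work in $\mathbb R^m$, keep the notation $X,Z,A,\nu$ for the projected objects, and write $|\cdot|$ for the Euclidean norm.

Let $\sigma_z$ be the uniform law on the segment $[-z,z]$. For $L\ge1$, let $\sigma'_z$ be the law of $sz$, where $s$ has density $c_Le^{-L|s|}$ on $[-1,1]$. Both laws are symmetric and log-concave. Since $L/2\le c_L\le L$, we have $\sigma_z\le e^L\sigma'_z$.

**Lemma 4.3.** *Assume (S). There are $L=L(\kappa,\beta)$ and measures $\mu$ and $\mu_1\ge\mu/2$ on $\mathbb R^m\setminus\{0\}$ such that*
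$$\nu=\int\sigma_z\,\mu(dz)=\int\sigma_z\,\mu_1(dz)+48\kappa\int\sigma'_z\,\mu(dz).\tag{4.5}$$

*Proof.* By (S), $\nu(sE)\le\nu(E)$ for $s\ge1$. A Lévy measure with this property has a polar decomposition with radial parts $k_\theta(r)\,dr/r$, where $k_\theta$ is nonincreasing and right-continuous [Sa, Theorems 15.8 and 15.10]. By (S) again, $r^\beta k_\theta(r)$ is nonincreasing for almost every $\theta$. After replacing $\beta$ by $\beta/2$, it also tends to $0$ at infinity.

So $\nu$ is a mixture of images of $|s|^{-1-\beta}\mathbf 1_{\{|s|\le1\}}ds$ under maps $s\mapsto sz$. This measure on the line is in turn the mixture of the uniform laws on $[-a,a]$ with respect to
$$\mathfrak n(da)=2(1+\beta)a^{-1-\beta}\mathbf 1_{(0,1)}(a)\,da+2\delta_1(da).$$
This gives the first identity, with $\mu$ a mixture of images of $\mathfrak n$.

Next, $\sigma'_z=\int\sigma_{bz}\,w(db)$, where
$$w(db)=2c_LLb\,e^{-Lb}\mathbf 1_{(0,1)}(b)\,db+2c_Le^{-L}\delta_1(db).$$
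The image of $\mathfrak n\otimes w$ under $(a,b)\mapsto ab$ has mass at most $4Le^{-L}$ at $1$. On $(0,1)$ it has density at most
$$2(1+\beta)u^{-1-\beta}\int b^\beta w(db)+4L^2ue^{-Lu}\le CL^{-\beta}u^{-1-\beta}.$$
For large $L$ this image is therefore at most $\mathfrak n/(96\kappa)$. Then the image $\mu'$ of $\mu\otimes w$ under $(z,b)\mapsto bz$ is at most $\mu/(96\kappa)$. Put $\mu_1=\mu-48\kappa\mu'$. ∎

We now construct barriers by conditioning on the laws of the jumps. Write the right-hand side of (4.5) as $\int\pi\,\mathfrak m(d\pi)$. Let $\mathfrak m_k$ be the finite measure obtained by keeping only $|z|>1/k$. Take a Poisson process $\omega$ of pairs $(s,\pi)$ with intensity $ds\otimes\mathfrak m_k$. Let $Z^k$ be Brownian motion with covariance $A$, plus an independent jump of law $\pi$ at time $s$ for each point of $\omega$. The Lévy measure of $Z^k$ differs from $\nu$ only on $\{|y|\le1/k\}$. So we can couple the processes to have $Z^k\to Z$ locally uniformly in probability.

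Let $V\ge0$ be smooth, even and convex, with bounded derivatives of every order $\ge1$, and with $\{V=0\}=rK_m$. For instance, write $rK_m=\{y:|\langle v_j,y\rangle|\le1\text{ for all }j\}$ and take $V(y)=\sum_j2^{-j}\chi(\langle v_j,y\rangle)$, where $\chi$ is such a function for $[-1,1]$. Define
$$u_t(y)=\mathbb E\Big[\exp\Big(-\int_0^tV(y+Z^k_t-Z^k_s)\,ds\Big)\,\Big|\,\omega\Big].$$
These random functions have the following properties.

- They satisfy $0<u_t\le1$, and they are log-concave by Prékopa's theorem.
- On bounded time intervals, $|D^ju_t|\le C_ju_t$, uniformly in $k$ and $\omega$.
- Between Poisson times, $\partial_tu=L_Au-Vu$, where $L_A=\frac12\operatorname{tr}(AD^2)$. At a point $(t,\pi)$, we have $u_t=u_{t-}*\pi$.
- By time reversal, $\mathbb Eu_t(0)=\mathbb E\exp(-\int_0^tV(Z^k_s)ds)$.

For $\gamma>0$ put $w_\gamma(t,y)=\mathbb E[u_t(y)^\gamma]$. This is a $C^{1,2}$ function with $w_\gamma(0,\cdot)=1$. Compensating the Poisson process gives
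$$\partial_tw_\gamma+\gamma Vw_\gamma=\mathbb E[\mathcal N_\gamma u_t],\tag{4.6}$$
where
$$\mathcal N_\gamma u=\gamma u^{\gamma-1}L_Au+\int\big((u*\pi)^\gamma-u^\gamma\big)\,\mathfrak m_k(d\pi).$$

**Lemma 4.4.** *There are $q=q(\kappa,\beta)\in\mathbb N$ and, on each bounded time interval, constants $\varepsilon_k\to0$ with the following property. If $\mathcal L'$ is a symmetric Lévy generator with $A\le A'\le\kappa A$ and $\nu\le\nu'\le\kappa\nu$, then $u=u_t$ satisfies*
$$\mathcal L'(u^\kappa)\ge\kappa\,\mathcal N_\kappa u-\varepsilon_k,\qquad\mathcal L'(u^{1/q})\le\mathcal N_{1/q}u+\varepsilon_k.$$

*Proof.* *Diffusion parts.* With $v=\log u$,
$$u^{-\gamma}\operatorname{tr}(A'D^2u^\gamma)=\gamma^2\langle\nabla v,A'\nabla v\rangle+\gamma\operatorname{tr}(A'D^2v).$$
Since $D^2v\le0$, this is at least $\kappa^2\operatorname{tr}(AD^2u)/u$ for $\gamma=\kappa$. For $\gamma=1/q$ with $q\ge\kappa$, it is at most $q^{-1}\operatorname{tr}(AD^2u)/u$. These are the required bounds.

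*Jump parts.* Fix $y$, and put
$$Y(z)=\big(u(y+z)/u(y)\big)^\gamma,\qquad F(z)=\tfrac12\big(Y(z)+Y(-z)\big)-1.$$
The jump part of $\mathcal L'(u^\gamma)(y)$ is $u(y)^\gamma\int F\,d\nu'$. Log-concavity gives $Y(z)Y(-z)\le1$. Also $|F(z)|\le C|z|^2$ for $|z|\le1$. So discarding the segments with $|z|\le1/k$ in (4.5) causes an error of at most $C\int_{|z|\le1/k}|z|^2\nu(dz)$, which we absorb in $\varepsilon_k$.

Let $\gamma=\kappa$, and put $P(z)=\big(\frac12(Y(z)^{1/\kappa}+Y(-z)^{1/\kappa})\big)^\kappa-1$. We have $P\le F$ by convexity. We claim that $\kappa P\le F$ wherever $F>0$.

Write $F=\cosh\tau-1$ with $\tau>0$. Since $Y(z)Y(-z)\le1$, the larger of $Y(\pm z)$ is at least $e^\tau$. By concavity of the $\kappa$-th root,
$$P\le\cosh^\kappa(\tau/\kappa)-1=\mathbb E\cosh(\tau\bar\epsilon)-1,$$
where $\bar\epsilon$ is the average of $\kappa$ independent random signs. The claim follows because $\cosh(\tau a)-1\le a^2(\cosh\tau-1)$ for $|a|\le1$, and $\mathbb E\bar\epsilon^2=1/\kappa$.

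Since $\nu\le\nu'\le\kappa\nu$, we obtain $\int F\,d\nu'\ge\kappa\int P\,d\nu$. By Jensen's inequality, $\pi(P)\ge\big((u*\pi)(y)/u(y)\big)^\kappa-1$ for each symmetric $\pi$. This proves the first inequality.

Now let $\gamma=1/q$. Put $\psi=(Y-1)_+\wedge(Y-1)_+^2$ and $D(\pi)=\|Y\|_{L^q(\pi)}-\pi(Y)$. If $F(z)>0$ and $a$ is the larger of $Y(\pm z)$, then $a>1$ and $2F(z)\le(a-1)^2/a$. Hence $\sigma_z(F_+)\le\sigma_z(\psi)$.

Every symmetric $\pi$ satisfies $\pi(Y\le1)\ge1/2$. So Lemma 5.4 applies with $\delta=1/(80\kappa)$ and $H=e^L$. For $q$ large in terms of $\kappa$ and $\beta$, it gives
$$\kappa\,\sigma_z(F_+)\le\tfrac12D(\sigma_z)+48\kappa D(\sigma'_z).$$
Integrate against $\mu$ over $|z|>1/k$ and use Lemma 4.3. Up to the truncation error,
$$\int F\,d\nu'\le\int F\,d\nu+\kappa\int F_+\,d\nu\le\int\big(\pi(Y)-1+D(\pi)\big)\,\mathfrak m_k(d\pi).$$
The last integrand equals $\big((u*\pi)(y)/u(y)\big)^{1/q}-1$. This proves the second inequality. ∎

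**Proof of Theorem 1.3.** Apply Itô's formula on $[0,t]$ to
$$e^{-\kappa^2\int_0^sV(X_v)dv}\,w_\kappa(\kappa(t-s),X_s)\qquad\text{and}\qquad e^{-q^{-1}\int_0^sV(X_v)dv}\,w_{1/q}(t-s,X_s).$$
By (4.6) and Lemma 4.4, the first process has drift at least $-\varepsilon_k$, and the second has drift at most $\varepsilon_k$. Jensen's inequality gives $w_\kappa\ge w_1^\kappa$ and $w_{1/q}\le w_1^{1/q}$. Taking expectations and letting $k\to\infty$, we get
$$\mathbb E^xe^{-\kappa^2\int_0^tV(X_s)ds}\ge\Big(\mathbb Ee^{-\int_0^{\kappa t}V(Z_s)ds}\Big)^\kappa,\qquad\mathbb E^xe^{-q^{-1}\int_0^tV(X_s)ds}\le\Big(\mathbb Ee^{-\int_0^tV(Z_s)ds}\Big)^{1/q}.$$

Replace $V$ by $nV$ and let $n\to\infty$. The paths are càdlàg and have no fixed jump times. So each expectation tends to the corresponding probability of staying in $rK_m$. Finally let $m\to\infty$. ∎

**Lemma 4.5.** *Under (S), $\Phi(\cdot,r)$ is superadditive, and for $N\in\mathbb N$,*
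$$N\,\Phi(Nt,N^{2/\beta}r)\le\Phi(t,r).\tag{4.7}$$

*Proof.* Again it suffices to work in $\mathbb R^m$. For a càdlàg function $f$, the map
$$a\mapsto\mathbb E\Big[\exp\Big(-\int_0^tV(af_s+Z^k_s)\,ds\Big)\,\Big|\,\omega\Big]$$
is even and log-concave, so it is largest at $a=0$. Passing to the limit as above, we see that $Z+f$ is no more likely than $Z$ to stay in $rK_m$ up to time $t$. With the Markov property, this gives superadditivity.

For $s\ge1$, the process $Z'_t=Z_{s^\beta t}/s$ has covariance $s^{\beta-2}A\le A$ and Lévy measure $s^\beta\nu(s\,\cdot)\le\nu$. So $Z$ has the law of $Z'$ plus an independent process. Conditioning on that process gives $\Phi(s^\beta t,sr)\le\Phi(t,r)$. Take $s^\beta=N^2$ and use superadditivity. ∎

**Proof of Theorem 1.4.** Under (S), $\nu$ is zero or infinite. Since $Z\not\equiv0$, it follows that $\Phi(t,0+)=\infty$. Thus $0<g(t)<\infty$ whenever $\mathsf L(t)>0$. Moreover,
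$$\Phi(t,g(t))\le\mathsf L(t)<\Phi(t,g(t)/2).$$
In the signs $\pm$ below, the upper sign refers to infinity and the lower sign to zero.

*Lower bound.* Let $t=e^{\pm j}$ and $r=\frac12(2q)^{-2/\beta}g(t)$. By (4.7) with $N=2q$, we have $\Phi(t,r)\ge2q\log j$. Theorem 1.3 gives $\mathbb P^x(M^X_t\le r)\le j^{-2}$. For large $j$ and $t'\in[t,et]$, (4.7) with $N=3$ gives $g(t')\le3^{2/\beta}g(t)$. The lower bound now follows from the Borel–Cantelli lemma.

*Upper bound.* Let $t_j=e^{\pm j^2}$, $s_j=t_{j\mp1}$ and $r_j=(2\kappa)^{2/\beta}g(t_j)$. By (4.7) with $N=2\kappa$,
$$\kappa\,\Phi(\kappa t_j,r_j)\le\tfrac12\mathsf L(t_j)=\log j.$$
Theorem 1.3 and superadditivity give
$$\mathbb P^x(M^X_{s_j}>r_j)\le\kappa\,\Phi(\kappa s_j,r_j)\le\frac{\log j}{\lfloor t_j/s_j\rfloor},$$
which is summable.

Let $E_j=\{\sup_{s_j\le v\le t_j}\|X_v-X_{s_j}\|\le r_j\}$. By Theorem 1.3, $E_j$ has conditional probability at least $1/j$ given the path up to time $s_j$. The intervals $[s_j,t_j]$ do not overlap, so
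$$\mathbb P^x\Big(\bigcap_{j=J}^{J'}E_j^c\Big)\le\prod_{j=J}^{J'}\Big(1-\frac1j\Big)\to0\qquad\text{as }J'\to\infty.$$
Hence infinitely many $E_j$ occur, and $M^X_{t_j}\le2r_j$ infinitely often, almost surely. ∎

## 5. Appendix

The first lemma collects standard properties of Fisher information.

**Lemma 5.1.**

(i) *$Q_\rho(z)$ is convex in $\rho$, and weakly lower semicontinuous on measures carried by a fixed compact set. It is invariant under translations of $\rho$, and does not increase when $\rho$ and $z$ are projected to fewer coordinates. If $\rho=\varphi^2dx$ with $\varphi$ Lipschitz, then $Q_\rho(z)\le4\|\partial_z\varphi\|_2^2$.*

(ii) *$Q_\rho(z)^{1/2}$ is the norm of the functional $\psi\mapsto\int\partial_z\psi\,d\rho$ on $L^2(\rho)$. Hence $Q_\rho$ is a quadratic form on the subspace where it is finite. If $\rho$ is carried by $K_m$, then $\|z\|_m^2\le Q_\rho(z)$.*

(iii) *If $\rho$ is carried by $K_m$ and $\varepsilon>0$, there is a smooth density $f$ with compact support in $\operatorname{int}(1+\varepsilon)K_m$ such that $\sqrt f$ is Lipschitz and, for all $z$,*
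$$4\|\partial_z\sqrt f\|_2^2=\int(\partial_zf)^2/f\le Q_\rho(z).$$

(iv) *Given probability measures $\rho^{(m)}$ on $K_m$, there are a probability measure $\rho$ on $\mathbb K$ and a subsequence along which $Q_\rho(z)\le\liminf Q_{\rho^{(m)}}(T_mz)$ for all $z\in B$.*

*Proof.* (i) The first assertions are immediate from the definition. For the last one,
$$2\int\partial_z\psi\,\varphi^2=-4\int\psi\varphi\,\partial_z\varphi\le\int\psi^2\varphi^2+4\|\partial_z\varphi\|_2^2.$$

(ii) Optimize over multiples of $\psi$. For the inequality, take $\psi$ linear with $|\psi|\le1$ on $K_m$.

(iii) Let $f=\rho*b$, where $b$ is a smooth density on $\frac\varepsilon2K_m$. Since $f\ge0$, Taylor's formula gives $(\partial_zf)^2\le2f\sup|\partial_z^2f|$. So $\sqrt f$ is Lipschitz. If $s_z\in L^2(\rho)$ represents the functional in (ii), then $\partial_zf=-b*(s_z\rho)$. By the Cauchy–Schwarz inequality, $(\partial_zf)^2\le f\cdot\big(b*(s_z^2\rho)\big)$. Divide by $f$ and integrate.

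(iv) Lift each $\rho^{(m)}$ to $\mathbb K$ and pass to a weakly convergent subsequence. Then apply (i) to each fixed marginal. ∎

Let $Y$ be a symmetric Lévy process in $\mathbb R^m$ with Dirichlet form $\mathcal E$, and let $K$ be a symmetric convex body. Put
$$\lambda(K)=\inf\{\mathcal E(\varphi):\varphi\in C_c^\infty(\operatorname{int}K),\ \|\varphi\|_2=1\}.$$
By mollification, Lipschitz functions with compact support in $\operatorname{int}K$ give the same infimum. Let $\Pi(t,K)$ be the probability that $Y[0,t]$ lies in some translate of $K$.

**Lemma 5.2.** *For $t,\delta>0$,*
$$e^{-\lambda(K)t}\le\sup_x\mathbb P(x+Y[0,t]\subset K)\le\Pi(t,K)\le(1+1/\delta)^me^{-\lambda((1+\delta)K)t}.$$

*Proof.* For an open set $D$, the semigroup $P_t^D$ of $Y$ killed on leaving $D$ is self-adjoint, and $C_c^\infty(D)$ is a core for its form [FOT, Example 1.4.1, Theorems 4.4.2 and 4.4.3]. So for $D=\operatorname{int}K$ its $L^2$ norm is $e^{-\lambda(K)t}$. By symmetry and interpolation, this is at most its $L^\infty$ norm. This gives the first inequality, and the second is trivial.

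For the third, take $D=\operatorname{int}(1+\delta)K$. If $x+Y[0,t]\subset K$, then $y+Y[0,t]$ lies in a compact subset of $D$ for every $y\in x+\delta\operatorname{int}K$. Hence
$$\delta^m\operatorname{vol}(K)\,\Pi(t,K)\le\langle1,P_t^D1\rangle\le(1+\delta)^m\operatorname{vol}(K)\,e^{-\lambda((1+\delta)K)t}.\qquad∎$$

**Lemma 5.3.** *Let $f$ be the density of a sum of independent uniform variables on intervals of lengths $a,b,c$. Then*
$$\int\frac{f'^2}{f}\le8\Big(\frac1{ac}+\frac1{bc}\Big).$$

*Proof.* We may assume that the intervals start at $0$. The density $f_2$ of the sum of the first two variables is supported in $[0,a+b]$ and has Lipschitz constant $1/(ab)$. We have $f'(s)=(f_2(s)-f_2(s-c))/c$. So $f'$ has Lipschitz constant at most $2/(abc)$, and it vanishes outside a set of length $2(a+b)$. Since $f\ge0$, Taylor's formula gives $f'^2\le4f/(abc)$. Integrate over that set. ∎

**Lemma 5.4.** *Let $\sigma\le H\sigma'$ be probability measures, and let $Y>0$ be a bounded function with $\sigma(Y\le1)\ge\frac12$ and $\sigma'(Y\le1)\ge\frac12$. Let $0<\delta<1$, and suppose that $q\ge4/\delta^2$ and $(2H)^{1/q}\le1+\delta^2/2$. Put $R=(Y-1)_+$ and $D(\pi)=\|Y\|_{L^q(\pi)}-\pi(Y)$. Then*
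$$\sigma(R\wedge R^2)\le40\,\delta\,D(\sigma)+48\,D(\sigma').$$

*Proof.* Put $N=\|Y\|_{L^q(\sigma)}$, $d=(N-1)_+$ and $D=D(\sigma)$. Define $d'$ and $D'$ in the same way from $\sigma'$. We have $D=N\sigma(\phi(Y/N))$, where
$$\phi(y)=\frac{y^q-1}{q}-(y-1)\ge0.$$
Since $\phi(y)\ge\frac{q-1}2(y-1)_+^2$,
$$\sigma\big((Y-N)_+^2\big)\le\frac{2ND}{q-1}.\tag{5.1}$$
The function $\phi$ decreases on $[0,1]$. So if $d>0$,
$$D\ge\tfrac12N\phi(1/N)=\frac{q-1}{2q}\int_0^d\big(1-(1+u)^{-q}\big)du\ge\frac{qd^2}{8(1+qd)}.$$
Thus
$$d^2\le8(d+1/q)D,\tag{5.2}$$
and the same holds for $d'$ and $D'$. We distinguish three cases.

*Case 1: $d\le\delta$.* Since $R\le d+(Y-N)_+$, (5.1) and (5.2) give $\sigma(R^2)\le32\delta D+8D/(q-1)\le40\delta D$.

*Case 2: $d>\delta$ and $\sigma(R)\le\delta^2$.* Here (5.2) gives $d\le16D$. So $\sigma(R)\le\delta d\le16\delta D$.

*Case 3: $\sigma(R)>\delta^2$.* We have
$$1+\sigma(R)=\sigma(\max\{Y,1\})\le\big(H\sigma'(Y^q+1)\big)^{1/q}\le(1+\delta^2/2)(1+d').$$
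Hence $d'\ge\sigma(R)/3\ge1/q$. Then (5.2) gives $\sigma(R)\le3d'\le48D'$. ∎

## References

[ADS] F. Aurzada, L. Döring, M. Savov. Small time Chung-type LIL for Lévy processes. *Bernoulli* 19 (2013), 115–136.

[BCG] S. Bobkov, G. Chistyakov, F. Götze. Fisher information and the central limit theorem. *Probab. Theory Related Fields* 159 (2014), 1–59.

[CKL] S. Cho, P. Kim, J. Lee. General law of iterated logarithm for Markov processes: Liminf laws. arXiv:2206.08850.

[Ch] K. L. Chung. On the maximum partial sums of sequences of independent random variables. *Trans. Amer. Math. Soc.* 64 (1948), 205–233.

[Cs] E. Csáki. On the lower limits of maxima and minima of Wiener process and partial sums. *Z. Wahrsch. Verw. Gebiete* 43 (1978), 205–221.

[dA] A. de Acosta. Small deviations in the functional central limit theorem with applications to functional laws of the iterated logarithm. *Ann. Probab.* 11 (1983), 78–101.

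[Du] C. Dupuis. Mesure de Hausdorff de la trajectoire de certains processus à accroissements indépendants et stationnaires. *Séminaire de Probabilités VIII*, Lecture Notes in Math. 381 (1974), 37–77.

[FOT] M. Fukushima, Y. Oshima, M. Takeda. *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.

[GFL] S. Guo, E. X. Fang, J. Lu. Vector balancing via directional total variation. arXiv:2609.11189.

[JP] N. C. Jain, W. E. Pruitt. The other law of the iterated logarithm. *Ann. Probab.* 3 (1975), 1046–1049.

[Ka] M. Kanter. Unimodality and dominance for symmetric random vectors. *Trans. Amer. Math. Soc.* 229 (1977), 65–85.

[KKW] P. Kim, T. Kumagai, J. Wang. Laws of the iterated logarithm for symmetric jump processes. *Bernoulli* 23 (2017), 2330–2379.

[KS] V. Knopova, R. L. Schilling. On the small-time behaviour of Lévy-type processes. *Stochastic Process. Appl.* 124 (2014), 2249–2265.

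[LT] M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[Mo] A. A. Mogul'skii. On the law of iterated logarithm in Chung's form for functional spaces. *Teor. Veroyatnost. i Primenen.* 24 (1979), 399–407.

[Pr] W. E. Pruitt. The growth of random walks and Lévy processes. *Ann. Probab.* 9 (1981), 948–956.

[Sa] K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 2013.

[SV] G. Smirnov, R. Vershynin. Discrepancy and Fisher information. arXiv:2605.13107.

[Ta] S. J. Taylor. Sample path properties of a transient stable process. *J. Math. Mech.* 16 (1967), 1229–1246.

[We] I. S. Wee. Lower functions for processes with stationary independent increments. *Probab. Theory Related Fields* 77 (1988), 551–566.
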